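# Deterministic counting from coupling independence via the law of total probability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Feng, Guo, Zhang and Zou proved that bounded-degree spin systems with coupling independence and a marginal lower bound admit a deterministic FPTAS. Their algorithm recursively solves linear programs built on coupling trees. We give a short, self-contained proof of their theorem. Our algorithm iterates one explicit formula, the law of total probability averaged over the vertices of a sphere, and its analysis is an application of Bayes' rule. The proof also removes the marginal lower bound from the exponent of the running time.

## 1. Introduction

### Definitions

We use the definitions of [CFGZZ]. A *spin system* consists of a graph $G=(V,E)$ on $n\ge2$ vertices, a symmetric matrix $A_E\in\mathbb R_{\ge0}^{q\times q}$ and a vector $A_V\in\mathbb R_{\ge0}^q$. Its weights and partition function are
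$$
w(x)=\prod_{v\in V}A_V(x_v)\prod_{uv\in E}A_E(x_u,x_v),\qquad Z=\sum_{x\in[q]^V}w(x).
$$

A *pinning* is any assignment $\sigma\in[q]^\Lambda$ with $\Lambda\subseteq V$, feasible or not. Vertices outside $\Lambda$ are *free*. For $x\in[q]^V$ extending $\sigma$, let $w^\sigma(x)$ be the product of those factors of $w(x)$ that involve a free vertex. Let $Z^\sigma$ be the sum of $w^\sigma(x)$ over all such $x$.

The system is *permissive* if $Z^\sigma>0$ for every $\sigma$. Then $\mu^\sigma=w^\sigma/Z^\sigma$ is a distribution on the extensions of $\sigma$, and $\mu_v^\sigma$ denotes its marginal at $v$. The system is

- *$b$-marginally bounded* if every nonzero $\mu_v^\sigma(c)$ is at least $b$;
- *$C$-coupling independent* if, whenever $\sigma,\tau$ have the same domain and differ at exactly one vertex, there is a coupling $(X,Y)$ of $\mu^\sigma$ and $\mu^\tau$ with $\mathbb E\,\mathrm{Ham}(X,Y)\le C$.

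Here $\mathrm{Ham}$ is Hamming distance. Necessarily $b\le1\le C$. We write $\log$ for the logarithm to base 2.

**Theorem.** *Fix $q\ge2$, $\Delta\ge3$ and $b,C>0$. There is a deterministic algorithm with the following guarantee. Given $0<\varepsilon<1$ and a permissive, $b$-marginally bounded, $C$-coupling independent spin system of maximum degree at most $\Delta$, it returns $\hat Z$ with $(1-\varepsilon)Z\le\hat Z\le(1+\varepsilon)Z$ in time $2^{f}(n/\varepsilon)^{g}$, where*
$$
f=\Delta^{O(C(\log b^{-1}+\log C+\log\log\Delta))}\log q,\qquad
g=\Delta^{O(C(\log C+\log\log\Delta))}\log q .
$$

### Previous work

Coupling independence was introduced by Chen and Zhang [CZ]. Chen, Feng, Guo, Zhang and Zou [CFGZZ, Theorem 4] proved the statement above with running time $(n/\varepsilon)^f$. Our bound implies theirs, because $n/\varepsilon\ge2$ and $f+g$ has the same form as $f$. Among other applications, they obtained the first FPTAS for $q$-colourings with $q\ge 11\Delta/6$.

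Their proof first derives decay of total influence from an adaptive multi-stage coupling. Following Moitra [M], it then encodes a second, partial coupling as a tree and writes a linear program on that tree with four families of constraints. It proves completeness and approximate soundness of the program, and extracts a marginal ratio by binary search. The coefficients of the program are themselves estimated recursively.

To my knowledge, this is the only previous proof of the general theorem. Two later approaches work under different hypotheses.

- Shao and Shi [SS] derive zero-freeness from coupling independence for Potts and related models. They also report independent zero-freeness results of Liu, Wang, Yin, Yoshida, Yu and Zhang. Their FPTAS for the Potts model uses polynomial interpolation, and assumes coupling independence along an interval of parameters rather than only for the input system.
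- Li and Yang [LY] use recursive linear-fractional programs to go beyond bounded degree. They treat systems satisfying a Birkhoff contraction condition, and colourings of sparse random graphs.

### What is new

1. **The algorithm is the single formula (2).** Lemma 2 analyses it by one short induction. This replaces the partial coupling, the coupling tree, the linear program, its completeness and soundness proofs, and the binary search.
2. **Influence decay follows from a one-step inequality** (Lemma 1). No multi-stage coupling has to be constructed or verified.
3. **The exponent $g$ does not depend on $b$.** The marginal lower bound is used only to start the iteration.

Several ideas are inherited. From [CFGZZ] come the statement of influence decay, the pigeonhole choice of a sphere in its proof, and the plan of halving the error at constant cost. Revealing a sphere in uniformly random order, at the price of a harmonic sum, is due to Chen, Liu, Mani and Moitra [CLMM] and is also used in [CFGZZ]. Resolving a sphere recursively before its centre resembles the sampler of Anand and Jerrum [AJ]. The last step is the usual self-reduction [JVV]. The proof below assumes no result from these papers.

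## 2. Notation and elementary facts

Fix a system as in the theorem, and let $d$ be distance in $G$. Let $S_r^\sigma(u)$ be the set of free vertices at distance exactly $r$ from $u$, so that $|S_r^\sigma(u)|\le\Delta^r$. We write $\sigma,v\gets a$ for the pinning $\sigma$ extended by spin $a$ at a free vertex $v$.

Three facts are immediate from the product form of $w^\sigma$.

**(F1)** Conditioning $\mu^\sigma$ on a positive-probability assignment $\xi$ to some free vertices gives $\mu^{\sigma\cup\xi}$.

**(F2)** Let $K$ be the component of a free vertex $v$ in the subgraph induced by the free vertices. Then $\mu_v^\sigma$ depends only on $K$ and the spins pinned next to $K$. It can be computed by summing over $[q]^K$.

**(F3)** For free $u$,
$$
\mu_u^\sigma(c)=\frac{Z^{\sigma,u\gets c}}{Z^\sigma}\,A_V(c)\prod_{\text{pinned }v\sim u}A_E(c,\sigma_v).
$$
The fraction is positive, so we can decide whether $\mu_u^\sigma(c)>0$ by inspecting the neighbours of $u$.

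## 3. Total influence decays

For an integer $r\ge0$, define
$$
D(r)=\max_{u,\sigma,\tau}\ \sum_{v:\,d(u,v)\ge r}\|\mu_v^\sigma-\mu_v^\tau\|_1, \tag{1}
$$
where $\sigma,\tau$ range over pinnings with the same domain that differ exactly at $u$. Put $L=\lceil 2C\rceil$.

**Lemma 1.** *$D(jL)\le L\,2^{-j}$ for every integer $j\ge0$.*

*Proof.* Take $u,\sigma,\tau$ as in (1), and a coupling $(X,Y)$ of $\mu^\sigma,\mu^\tau$ with $\mathbb E\,\mathrm{Ham}(X,Y)\le C$. Since $\|\mu_v^\sigma-\mu_v^\tau\|_1\le2\Pr[X_v\ne Y_v]$, we have $D(0)\le 2C\le L$. It remains to show that $D(r+L)\le D(r)/2$.

The sets $S_1^\sigma(u),\dots,S_L^\sigma(u)$ are disjoint. So one of them, call it $S$, satisfies $\mathbb E\,\mathrm{Ham}(X_S,Y_S)\le C/L\le1/2$. Let $T=\{v:d(u,v)\ge r+L\}$. For $v\in T$, (F1) gives
$$
\mu_v^\sigma=\mathbb E\,\mu_v^{\sigma\cup X_S},\qquad
\mu_v^\tau=\mathbb E\,\mu_v^{\tau\cup Y_S}=\mathbb E\,\mu_v^{\sigma\cup Y_S}.
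$$
The last equality uses (F2): once $S$ is pinned, the vertex $v\neq u$ is either pinned or separated from $u$ by a fully pinned sphere.

Now change $\sigma\cup X_S$ into $\sigma\cup Y_S$ one vertex at a time. Each changed vertex is at distance at least $r$ from all of $T$. By the triangle inequality and (1),
$$
\sum_{v\in T}\|\mu_v^\sigma-\mu_v^\tau\|_1
\le\mathbb E\sum_{v\in T}\big\|\mu_v^{\sigma\cup X_S}-\mu_v^{\sigma\cup Y_S}\big\|_1
\le D(r)\,\mathbb E\,\mathrm{Ham}(X_S,Y_S)\le \frac{D(r)}2. \qquad\blacksquare
$$

## 4. The recursion

An *estimator* $p$ assigns a probability distribution $p_u^\sigma$ on $[q]$ to every pinning $\sigma$ and free vertex $u$. It *has error $\eta$* if
$$
|p_u^\sigma(c)-\mu_u^\sigma(c)|\le\eta\,\mu_u^\sigma(c)\qquad\text{for all }\sigma,u,c.
$$

Given $p$ and an integer $R\ge1$, we define a new estimator $P=\mathcal B_R\,p$. Write $S=S_R^\sigma(u)$ and set
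$$
P_u^\sigma(c)=
\begin{cases}
\mu_u^\sigma(c)&\text{if }S=\emptyset,\\[4pt]
\displaystyle\frac1{|S|}\sum_{v\in S}\sum_{a\in[q]}p_v^\sigma(a)\,P_u^{\sigma,v\gets a}(c)&\text{otherwise.}
\end{cases} \tag{2}
$$
This is a recursion on $|S|$, and each $P_u^\sigma$ is a convex combination of distributions. When $S=\emptyset$, the free component of $u$ lies within distance $R-1$ of $u$. It then has at most $\Delta^R$ vertices, and $\mu_u^\sigma$ is computed exactly by (F2).

If $p$ is exact, then so is $P$, by the law of total probability. In general, an error of $p$ at $v$ matters only in proportion to the correlation between $v$ and $u$, which is small for an average $v\in S$. The next lemma makes this precise. Let $H(m)=\sum_{i=1}^m1/i$.

**Lemma 2.** *If $p$ has error $\eta$, then $\mathcal B_R\,p$ has error $\exp\big(\eta\,D(R)\,H(\Delta^R)\big)-1$.*

*Proof.* Put $\delta=D(R)$, and define $\theta_m$ by
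$$
1+\theta_m=\prod_{i=1}^m\Big(1+\frac{\eta\delta}i\Big)\le e^{\eta\delta H(m)}.
$$
Since $|S|\le\Delta^R$, it suffices to show that $|P_u^\sigma(c)-\mu_u^\sigma(c)|\le\theta_m\,\mu_u^\sigma(c)$ whenever $|S|=m$. We use induction on $m$. The case $m=0$ holds by definition.

For $m\ge1$, let
$$
Q=\frac1m\sum_{v\in S}\sum_a p_v^\sigma(a)\,\mu_u^{\sigma,v\gets a}(c).
$$
The induction hypothesis gives
$$
|P_u^\sigma(c)-Q|\le\theta_{m-1}Q. \tag{3}
$$

For each $v\in S$ we have $\sum_a\mu_v^\sigma(a)\,\mu_u^{\sigma,v\gets a}(c)=\mu_u^\sigma(c)$, and both $p_v^\sigma$ and $\mu_v^\sigma$ sum to 1. Hence
$$
Q-\mu_u^\sigma(c)=\frac1m\sum_{v\in S}\sum_a\big(p_v^\sigma(a)-\mu_v^\sigma(a)\big)\big(\mu_u^{\sigma,v\gets a}(c)-\mu_u^\sigma(c)\big). \tag{4}
$$
The first factor is at most $\eta\,\mu_v^\sigma(a)$ in absolute value. Bayes' rule gives
$$
\mu_v^\sigma(a)\big(\mu_u^{\sigma,v\gets a}(c)-\mu_u^\sigma(c)\big)
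=\mu_u^\sigma(c)\big(\mu_v^{\sigma,u\gets c}(a)-\mu_v^\sigma(a)\big).
$$
Indeed, both sides are the covariance under $\mu^\sigma$ of the events $x_u=c$ and $x_v=a$, even if one of these events has probability zero. Substituting in (4),
$$
|Q-\mu_u^\sigma(c)|\le\frac\eta m\,\mu_u^\sigma(c)\sum_{v\in S}\big\|\mu_v^{\sigma,u\gets c}-\mu_v^\sigma\big\|_1
\le\frac{\eta\delta}m\,\mu_u^\sigma(c). \tag{5}
$$
The last step follows from (1) by convexity, since $\mu^\sigma=\sum_{c'}\mu_u^\sigma(c')\,\mu^{\sigma,u\gets c'}$.

Combining (3) and (5),
$$
|P_u^\sigma(c)-\mu_u^\sigma(c)|\le\Big[\theta_{m-1}\Big(1+\frac{\eta\delta}m\Big)+\frac{\eta\delta}m\Big]\mu_u^\sigma(c)=\theta_m\,\mu_u^\sigma(c).\qquad\blacksquare
$$

## 5. Proof of the theorem

**The radius.** By Lemma 1, $D(R)$ decays exponentially in $R$, whereas $H(\Delta^R)\le1+R\ln\Delta\le2R\ln\Delta$ grows linearly. Explicitly, for $0<\beta\le1$ let
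$$
j=\big\lceil2\log(8L^2\beta^{-1}\ln\Delta)\big\rceil,\qquad
R_\beta=jL=O\big(C(\log\beta^{-1}+\log C+\log\log\Delta)\big).
$$
As $j\ge4$, we have $j\le2^{j/2}$. Therefore
$$
D(R_\beta)\,H(\Delta^{R_\beta})\le2L^2\,j\,2^{-j}\ln\Delta\le2L^2\,2^{-j/2}\ln\Delta\le\beta/4 .
$$
Since $e^t-1\le2t$ on $[0,1]$, Lemma 2 now gives:
$$
\text{if }p\text{ has error }\eta\le1/\beta,\text{ then }\mathcal B_{R_\beta}\,p\text{ has error }\beta\eta/2. \tag{6}
$$

**The iteration.** Let $p^{(0)}$ assign to $(\sigma,u)$ the point mass at the least spin $c$ with $\mu_u^\sigma(c)>0$, found using (F3). By the marginal lower bound, $p^{(0)}$ has error $1/b$. Define
$$
p^{(1)}=\mathcal B_{R_b}\,p^{(0)},\qquad p^{(k)}=\mathcal B_{R_1}\,p^{(k-1)}\quad(k\ge2).
$$
Apply (6), first with $\beta=b$ and afterwards with $\beta=1$. It shows that $p^{(k)}$ has error $2^{-k}$ for every $k\ge1$.

**The output.** Take $k=\lceil\log(2n/\varepsilon)\rceil$, so that $p=p^{(k)}$ has error $\varepsilon/(2n)$. Number the vertices $1,\dots,n$. Using (F3), choose spins $x_1,\dots,x_n$ in turn so that $\mu_i^{\sigma_i}(x_i)>0$, where $\sigma_i=(x_1,\dots,x_{i-1})$. By (F1), $w(x)/Z=\prod_i\mu_i^{\sigma_i}(x_i)$. Return
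$$
\hat Z=\frac{w(x)}{\prod_{i=1}^n p_i^{\sigma_i}(x_i)}.
$$
Then
$$
1-\varepsilon\le\Big(1+\frac\varepsilon{2n}\Big)^{-n}\le\frac{\hat Z}Z\le\Big(1-\frac\varepsilon{2n}\Big)^{-n}\le\frac1{1-\varepsilon/2}\le1+\varepsilon .
$$

**The running time.** Entries of the estimators are evaluated on demand, with the current pinning kept in one array. Put $M=\Delta^R$. Unrolling (2) for one entry of $\mathcal B_R\,p$ gives a tree of depth at most $M$ and branching at most $qM$. Each edge evaluates one entry of $p$, and each leaf sums over at most $q^M$ configurations. So applying $\mathcal B_R$ multiplies the worst-case cost of an entry by at most
$$
(qM)^{O(M)}\le q^{\Delta^{O(R)}}.
$$
This factor is $2^f$ for $R=R_b$ and $2^g$ for $R=R_1$, with $f$ and $g$ of the stated form.

An entry of $p^{(0)}$ costs $O(q\Delta)$, and $2^{k-1}\le2n/\varepsilon$. The total number of operations is therefore
$$
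O(q\Delta n)\cdot2^f\cdot2^{g(k-1)}\le O(q\Delta n)\cdot2^f\,(2n/\varepsilon)^g .
$$
After enlarging the implicit constants in $f$ and $g$, this is at most $2^f(n/\varepsilon)^g$. $\qquad\blacksquare$

**Remark (bit complexity).** We counted arithmetic operations, but no rounding analysis is needed for rational $A_E,A_V$. The algorithm evaluates $\hat Z$ as an arithmetic formula, with no reuse of intermediate values, whose size is bounded by the operation count. Every intermediate value therefore has bit length at most a constant times that size times the bit length of the input weights. Exact evaluation takes time polynomial in these two quantities.
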